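\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\sq}{\mathsf q}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title[Elliptic Bethe algebras of type $\gl_{m|n}$]{Elliptic Bethe algebras and integrals of motion of type $\gl_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the elliptic deformation of the Bethe subalgebra of the $\gl_{m|n}$ shuffle algebra, for all $m,n$ and all parity sequences. For generic parameters it is a polynomial algebra with $m+n$ generators in each degree, which we give in closed form. We obtain commuting integrals of motion in quantum toroidal $\gl_{m|n}$. We also obtain non-local integrals of motion for the deformed $\mathcal W$ superalgebra, as contour integrals of screening currents, and prove that they commute with the local ones.
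\end{abstract}

\maketitle

\section{Introduction}

The integrable systems attached to quantum toroidal $\gl_m$ have explicit Hamiltonians: integrals of products of currents against kernels made of theta functions. These integrals of motion were discovered for deformed $\mathcal W$ algebras in \cite{FKSW}, \cite{KS} and identified with coefficients of transfer matrices in \cite{FT}, \cite{FJM1}. Their kernels commute in an elliptic shuffle algebra in the sense of \cite{FO}; for $\gl_1$ see \cite{FHHSY}. The explicit formulas led to the $(\gl_m,\gl_n)$ duality \cite{FJM2}, and have recently been extended to other simply laced types \cite{JK1}, \cite{JK2}.

Much less is known for the quantum toroidal superalgebra $\E_{m|n}$ of \cite{BM1}, \cite{BM2}. For $m\ne n$ and the standard parity, Feigin, Jimbo and Mukhin \cite{FJM3} found a commutative subalgebra of the trigonometric shuffle algebra, the Bethe algebra. It is expected to describe only the top degree part of the trace defining a transfer matrix. They posed the problem of deforming it elliptically and turning the result into explicit integrals of motion. Other trigonometric families were later found in \cite{GN}. For deformed $\mathcal W$ superalgebras, local integrals of motion were constructed in \cite{FJMV}, but we know of no earlier construction of the non-local ones.

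In this paper we construct the elliptic deformation and the integrals of motion. We allow any parity sequence $\sigma\in\{\pm1\}^{m+n}$, and the case $m=n$ is included. The elliptic Bethe algebra $\B(\la)$ consists of theta functions with prescribed quasi-periodicity which satisfy the wheel conditions. We show that for generic parameters it is a commutative polynomial algebra with $m+n$ generators in each degree, see Theorem \ref{thm:main}. The generators are special values of
\begin{align*}
G_N(u)=\prod_{\sigma_i=\sigma_{i+1}=1}\ \prod_{a\ne b}[x_{i,a}-x_{i,b}-\hbar]
\prod_{\sigma_i=1}[X_i-X_{i-1}+\nu_i]
\prod_{\sigma_i=-1}J_N(x_{i-1},x_i;\nu_i)\,.
\end{align*}
Here $[x]$ is the odd theta function, $X_i=\sum_{a=1}^Nx_{i,a}$ and $\nu_i=\la_i+N\sigma_i\hbar/2-u$. The function $J_N$ is, up to normalization, the domain wall partition function of the eight-vertex SOS model. The elements $G_N(u)$ commute for all values of the parameters.

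We then pass to operators. The $G_N(u)$ give commuting elements of $\E_{m|n}$ for any central charge, see Theorem \ref{thm:toroidal}. Integrated against screening currents, they give commuting operators on a Fock space, see Theorem \ref{thm:contour}. These operators commute with the local integrals of motion of \cite{FJMV}, see Theorem \ref{thm:duality} and Corollary \ref{cor:duality}. This is a supersymmetric form of the $(\gl_m,\gl_1)$ duality.

As in \cite{FJM3}, we bound the size of the algebra by a Gordon filtration and compare ranks by a fusion homomorphism. Three points are different.

First, we keep the holonomy $\kappa$ around the Dynkin diagram as an independent parameter. With the usual parameters it is proportional to $m-n$, which is why the case $m=n$ degenerates.

Second, we fuse to rank one in a single step. The image of $G_N(u)$ factorizes, and in rank one commutativity follows from an anti-involution.

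Third, when both parities occur, the contour shift in the proof of the duality crosses poles. We show that the resulting residues telescope.

We note the limits of these results. We do not identify our elements with traces of the universal $R$-matrix, although formula \eqref{Phi} has the shape known from the even case. For general $\E_{m|n}$ modules the integrals of motion are given in shuffle form, and their placement inside $\E_{m|n}$ uses the shuffle realization of \cite{N}, \cite{NT}, for $m\neq n$ and $m+n\ge4$. Explicit contours are given for the screening currents.

The plan is as follows. Section \ref{sec:shuffle} defines $\B(\la)$, and Section \ref{sec:fusion} constructs the fusion homomorphism. Section \ref{sec:gordon} contains the upper bound and the rank one case. In Section \ref{sec:gen} we introduce the generators and prove the main theorem. Section \ref{sec:IM} treats the integrals of motion and the duality.

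\medskip
\noindent{\it Notation.}\quad
Put $e(x)=\exp(2\pi\sqrt{-1}x)$. Fix $\tau$ with $\operatorname{Im}\tau>0$ and set $p=e(\tau)$, $L=\Z+\Z\tau$,
\[
(z;p)=\prod_{k\ge0}(1-p^kz),\quad \theta(z)=(z;p)(p/z;p),\quad [x]=-e(-x/2)\,\theta(e(x)).
\]
Let $\ell=m+n\ge1$, and let $\sigma_1,\dots,\sigma_\ell$ be signs, $m$ of them positive. Fix $\hbar,\kappa,\la_1,\dots,\la_\ell\in\C$ and put $h_i=\sigma_i\hbar$. All these sequences are extended $\ell$-periodically. We call $i$ {\it bosonic} and put $\delta_i=1$ if $\sigma_i=\sigma_{i+1}$. Otherwise $i$ is {\it fermionic} and $\delta_i=0$. The number of fermionic $i$ modulo $\ell$ is even.

In Sections \ref{sec:shuffle}--\ref{sec:gen}, unless stated otherwise, the parameters are {\it generic}:
\begin{align}\label{generic}
a\hbar+b\kappa\notin L\quad\bigl((a,b)\in\Z^2\setminus\{0\}\bigr),\qquad
\la_i-\la_j\notin L+\tfrac12\Z\hbar\quad(i\not\equiv j).
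\end{align}

\section{Elliptic shuffle algebras}\label{sec:shuffle}

\subsection{Theta functions}
Let $Q$ be a polynomial of degree at most two with integer second derivatives, taken up to an additive constant. A meromorphic function $f$ has {\it type} $Q$ if for each variable $x$, with $k=\partial_x^2Q$,
\begin{align}\label{type}
f|_{x\to x+1}=(-1)^kf,\qquad f|_{x\to x+\tau}=(-1)^k\,e(-\partial_xQ-k\tau/2)\,f .
\end{align}
The odd function $[x]$ has type $x^2/2$. Types add under multiplication and are compatible with affine substitutions having integer linear part.

A non-zero entire function of one variable of type $kx^2/2+cx$ has $k$ zeroes modulo $L$, and their sum is $-c$ modulo $L$. In particular $k\ge0$. If $k=0$ then $c\in L$, and if $k=c=0$ the function is constant.

\subsection{Algebra $\B(\la)$}
A {\it particle} is a pair $(i,x)\in\Z\times\C$, subject to the identification $(i+\ell,x)=(i,x+\kappa)$. Its {\it color} is $i$ modulo $\ell$. The difference $\xi-\eta\in\C$ of particles of the same color is computed from representatives with the same $i$. In all formulas, factors involving the difference of particles of different colors are omitted.

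We draw arrows of three kinds:
\begin{align}\label{arrows}
(i-1,x)\xrightarrow{A}(i,x),\qquad (i,x)\xrightarrow{B}(i-1,x+h_i),\qquad (i,x)\to(i,x-h_i).
\end{align}
The last arrow, a {\it loop}, is present only for bosonic $i$. A {\it wheel} is one of the following oriented cycles:
\begin{align*}
&\text{(W1)}&&(i-1,x),\ (i,x),\ (i,x-h_i)&&\text{$i$ bosonic},\\
&\text{(W2)}&&(i,x),\ (i+1,x),\ (i,x+h_i)&&\text{$i$ bosonic},\\
&\text{(W3)}&&(i-1,x),\ (i,x),\ (i+1,x),\ (i,x-h_i)&&\text{$i$ fermionic}.
\end{align*}

A {\it configuration of size $N$} consists of particles $(i,x_{i,a})$, $1\le i\le\ell$, $1\le a\le N$. We write $x_{0,a}=x_{\ell,a}+\kappa$, $x_i=(x_{i,1},\dots,x_{i,N})$ and $X_i=\sum_ax_{i,a}$. Put $V_i=\frac12\sum_{a<b}(x_{i,a}-x_{i,b})^2$ and
\begin{align}\label{Q}
Q_N=\sum_{i=1}^\ell\Bigl(\frac12\sum_{a,b}\bigl(x_{i,b}-x_{i-1,a}+\tfrac{h_i}2\bigr)^2+\la_i(X_i-X_{i-1})\Bigr)-\sum_{i=1}^\ell(1-\delta_i)V_i\,.
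\end{align}

\begin{dfn}
The space $\B_N(\la)$ consists of entire functions of type $Q_N$ which are symmetric in each group $x_i$ and vanish on all configurations containing a wheel. We set $\B(\la)=\bigoplus_{N\ge0}\B_N(\la)$.
\end{dfn}

For configurations $I,J$ define
\[
\zeta(I,J)=\prod_{\xi\in I,\ \eta\in J}\frac{\prod_{\xi\to\xi'}[\xi'-\eta]}{[\xi-\eta]}\,.
\]
If $I=(x_i)$ and $J=(x_i')$ have size one and $d_i=x_i-x_i'$, this reads
\begin{align}\label{zeta}
\zeta(I,J)=\prod_{i=1}^\ell[x_{i-1}-x_i'][x_i-x_{i-1}'+h_i]\,\frac{[d_i-h_i]^{\delta_i}}{[d_i]}\,.
\end{align}
The {\it shuffle product} of $F\in\B_M(\la)$ and $G\in\B_N(\la)$ is
\begin{align}\label{product}
F*G=\sum_{I,J}F(I)\,G(J)\,\zeta(I,J),
\end{align}
the sum being over all splittings of a configuration of size $M+N$ into configurations $I,J$ of sizes $M,N$.

\begin{lem}
The space $\B(\la)$ is an associative graded algebra.
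\end{lem}
\begin{proof}
Associativity is clear. The type of \eqref{zeta} differs from $Q_2(I\cup J)-Q_1(I)-Q_1(J)$ by
\[
\sum_i\Bigl(\frac{h_i}2(d_i+d_{i-1})-\delta_ih_id_i\Bigr)=\sum_i\Bigl(\frac{h_i+h_{i+1}}2-\delta_ih_i\Bigr)d_i=0 .
\]
Summing over pairs, we see that every term of \eqref{product} has type $Q_{M+N}$. The simple poles at $x_{i,a}=x_{i,b}$ cancel by symmetry, and their translates cancel by \eqref{type}. If a wheel lies in $I$ or in $J$, then $F(I)G(J)=0$. If it meets both, it contains an arrow from $I$ to $J$, so $\zeta(I,J)=0$.
\end{proof}

We call $\B(\la)$ the {\it elliptic Bethe algebra}.

\begin{rem}\rm
Divide $F\in\B_N(\la)$ by $\prod_{i,a,b}[x_{i,b}-x_{i-1,a}+h_i/2]$, and multiply it by $\prod_{a<b}[x_{i,a}-x_{i,b}]$ for each fermionic $i$. The result is skew-symmetric in the fermionic variables, and is multiplied by $e(\la_{i+1}-\la_i)$ under $x_{i,a}\to x_{i,a}+\tau$. This is the elliptic counterpart of the condition in \cite{FJM3} on the ratio of the limits at $0$ and $\infty$.
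\end{rem}

\subsection{The case $\ell=1$}\label{sec:rankone}
Here $\la$ plays no role. Write $t_a=x_{1,a}$. The type is $\sum_{a<b}(t_a-t_b)^2$, and
\[
\zeta(t,t')=\frac{[t-t'+c_1][t-t'+c_2][t-t'+c_3]}{[t-t']},\qquad (c_1,c_2,c_3)=(\kappa,\,h_1-\kappa,\,-h_1).
\]
The wheels are the triangles with steps $c_1,c_2,c_3$ in either cyclic order. For $c\in\{c_1,c_2,c_3\}$, the algebra contains the elements
\[
\epsilon_N(c)=\prod_{a\ne b}[t_a-t_b+c]=\epsilon_N(-c).
\]

\section{Fusion homomorphism}\label{sec:fusion}

For $1\le v\le\ell$ put $\kappa_v=\kappa-h_{v+1}-\dots-h_\ell$. Let $\B^{(v)}$ and $\zeta^{(v)}$ be the algebra and the function of Section \ref{sec:rankone}, with $(h_1,\kappa)$ replaced by $(h_v,\kappa_v)$. These parameters are again generic.

The {\it cluster of kind $v$} with base point $t$ is the configuration of size one given by
\begin{align}\label{cluster}
x_0=t,\qquad x_{i-1}-x_i=\begin{cases}0&(i<v),\\ \kappa_v&(i=v),\\ h_i&(i>v).\end{cases}
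\end{align}
Each of its particles can be reached from the particle of color $0$ along arrows inside the cluster. One uses $A$ arrows for the colors $1,\dots,v-1$ and $B$ arrows for the colors $\ell-1,\dots,v$.

Let $C=(x_i)$ and $C'=(x_i')$ be clusters of kinds $v\ge v'$ with base points $t,t'$. Put $d_i=x_i-x_i'$ and
\[
P=\prod_{i=1}^\ell[d_i+h_{i+1}][d_i-h_i]^{\delta_i}.
\]
If $v=v'$, all $d_i$ equal $d=t-t'$ and $P$ is even in $d$. We can therefore define a function of the unordered pair by
\[
\Gamma(C,C')=P\quad(v>v'),\qquad \Gamma(C,C')=\frac{P}{[d+\hbar][d-\hbar]}\quad(v=v').
\]

\begin{lem}\label{lem:pair}
If $v>v'$, then $\zeta(C,C')=\zeta(C',C)=\Gamma(C,C')$. If $v=v'$, then $\zeta(C,C')=\Gamma(C,C')\,\zeta^{(v)}(t,t')$.
\end{lem}
\begin{proof}
If $i<v$ or $i>v'$, then \eqref{cluster} gives
\begin{align*}
[x_{i-1}-x_i'][x_i-x_{i-1}'+h_i]&=[d_i][d_{i-1}+h_i],\\
[x'_{i-1}-x_i][x'_i-x_{i-1}+h_i]&=[d_{i-1}][d_i-h_i].
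\end{align*}
For $v>v'$ this covers every $i$. Substitute into \eqref{zeta}, using $d_0=d_\ell$, the equality $h_{i+1}=-h_i$ for fermionic $i$, and the evenness of the number of fermionic colors. Both products equal $P$.

For $v=v'$ it covers every $i\ne v$. For $i=v$ the first expression is $[d+\kappa_v][d+h_v-\kappa_v]$ instead of $[d][d+h_v]$. The ratio of these two is $\zeta^{(v)}(t,t')/([d+\hbar][d-\hbar])$.
\end{proof}

Let $\mathcal M$ be the direct sum, over $\mathbf N=(N_1,\dots,N_\ell)\in\Z_{\ge0}^\ell$, of the spaces of meromorphic functions symmetric in each of $\ell$ groups of variables $t^{(v)}=(t^{(v)}_1,\dots,t^{(v)}_{N_v})$. Give it the shuffle product with the factor $\zeta^{(v)}$ inside the group $v$ and no factor between different groups. It contains the subalgebra
\[
\mathcal R=\B^{(1)}\otimes\dots\otimes\B^{(\ell)} .
\]
Let $F\in\B_N(\la)$ and $N_1+\dots+N_\ell=N$. Evaluate $F$ on the union of the clusters of kind $v$ with base points $t^{(v)}_a$, for all $v,a$, and divide by the product of $\Gamma$ over all pairs of clusters. Denote the result by $\pi(F)_{\mathbf N}$, and put $\pi(F)=\sum_{\mathbf N}\pi(F)_{\mathbf N}$.

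\begin{prop}\label{prop:fusion}
The map $\pi:\B(\la)\to\mathcal M$ is a homomorphism of algebras.
\end{prop}
\begin{proof}
Evaluate \eqref{product} on clusters with generic base points. In a non-zero term no arrow leads from $I$ to $J$. Hence $I$ contains the whole cluster of each of its $M$ particles of color $0$. Since $I$ has $M\ell$ particles, it is the union of these clusters. Now apply Lemma \ref{lem:pair}.
\end{proof}

\section{Size of the Bethe algebra}\label{sec:gordon}

\subsection{Gordon filtration}
We adapt the filtration used in \cite{FT}, \cite{FJM3}, specializing one string at a time.

\begin{prop}\label{prop:bound}
The dimension of $\B_N(\la)$ is at most the coefficient of $z^N$ in $\prod_{K\ge1}(1-z^K)^{-\ell}$.
\end{prop}
\begin{proof}
A {\it string} with label $(r,k)$, where $r\ge1$ and $1\le k\le\ell$, is a set
\[
\Sigma=\{(k,t),(k+1,t),\dots,(k+r-1,t)\}.
\]
Order the labels lexicographically. Let $U_N(\la;r,k)\subset\B_N(\la)$ be the space of functions which vanish on all configurations containing a string with label greater than $(r,k)$. Take $F$ in this space, with $r\le N\ell$, and put $k'=k+r$. Specialize $r$ of the variables to $\Sigma$, and call the result $F_\Sigma$.

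The function $F_\Sigma$ vanishes when a remaining particle $\eta$ equals one of the following particles:
\begin{align*}
&(k-1,t),\quad(k',t)&&\text{(a longer string appears)},\\
&(i,t-h_i),\quad\text{$i$ bosonic},\ k<i<k'&&\text{by (W1)},\\
&(i,t+h_i),\quad\text{$i$ bosonic},\ k\le i<k'-1&&\text{by (W2)},\\
&(i,t-h_i),\quad\text{$i$ fermionic},\ k<i<k'-1&&\text{by (W3)}.
\end{align*}
Call this set $Z$. Its elements are distinct modulo $L$ by \eqref{generic}. Therefore
\begin{align}\label{divide}
F_\Sigma=\varphi\,F',\qquad\varphi=\prod_\eta\prod_{\xi\in Z}[\eta-\xi],
\end{align}
with $F'$ entire.

We compute the type of $F'$. Write a remaining particle as $(j,x)$ in all possible ways, and put $y=x-t$. Let $\chi_j=1$ if $k\le j<k'$, and $\chi_j=0$ otherwise. The terms of $Q_N$ coupling this particle to $\Sigma$ are the sum over $j\in\Z$ of
\[
\tfrac12\chi_{j-1}\bigl(y+\tfrac{h_j}2\bigr)^2+\tfrac12\chi_{j+1}\bigl(y-\tfrac{h_{j+1}}2\bigr)^2-\tfrac12\chi_j(1-\delta_j)y^2 .
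\]
Subtract the types of the factors of $\varphi$ with $\xi=(j,\cdot)$. For $r\ge2$, what is left is
\begin{align}\label{left}
-\tfrac12h_ky,\quad\tfrac12h_ky,\quad-\tfrac12h_{k'}y,\quad\tfrac12h_{k'}y
\qquad\text{for }j=k-1,\ k,\ k'-1,\ k',
\end{align}
and zero for all other $j$. For $r=1$ and bosonic $k$ the same holds, the two middle terms being added. For $r=1$ and fermionic $k$, the two middle terms are replaced by $-y^2/2$. The other terms of $Q_N$ containing $t$ add up to $(\la_k-\la_{k'})t$.

So, as a function of $t$, either $F'$ has a type with negative leading coefficient, or it has type $ct$ with $c\in\la_k-\la_{k'}+\frac12\Z\hbar$. If $\ell$ does not divide $r$, then \eqref{generic} gives $F'=0$.

Let $r=K\ell$. The exceptional case does not arise, since for $\ell=1$ the color is bosonic. The remaining particles form a configuration of size $N-K$, and the terms \eqref{left} add up to $h_k(X_k-X_{k-1})$ for this configuration. Thus $F'$ does not depend on $t$. It has type $Q_{N-K}$ with $\la$ replaced by $\la'$, where $\la'_k=\la_k+h_k$ and the other entries are unchanged. Note that $\la'$ is generic. Since $t$ is free in \eqref{divide}, $F'$ vanishes on wheels and on strings with label greater than $(r,k)$. Hence $F\mapsto F'$ is a linear map
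\[
U_N(\la;r,k)\longrightarrow U_{N-K}(\la';r,k).
\]

In both cases, $F'=0$ exactly when $F$ lies in the preceding step of the filtration. For $N>0$ the step preceding $(1,1)$ is zero. By induction on $N$ and on the label, $\dim U_N(\la;r,k)$ is at most the number of multisets of labels $(K\ell,j)\le(r,k)$ whose numbers $K$ add up to $N$. Taking the largest label gives the assertion.
\end{proof}

\subsection{Rank one}
The next statement is the elliptic form of the theorem of \cite{FHHSY}. We include a short proof.

\begin{prop}\label{prop:rankone}
Let $\ell=1$ and $c\in\{c_1,c_2,c_3\}$. Then $\B$ is a commutative polynomial algebra, freely generated by $\epsilon_N(c)$, $N\ge1$.
\end{prop}
\begin{proof}
Put $F^\vee(t)=F(-t)$. This map preserves $\B$. It is an anti-automorphism, because $\zeta(-t,-t')=\zeta(t',t)$. We show that it is the identity, which implies commutativity (Gelfand's trick).

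Otherwise there is a non-zero $F\in\B_N$ with $F^\vee=-F$. Choose $N$ minimal; then $N>0$. Let $\Sigma$ be a string of the greatest length $r$ for which $F_\Sigma\ne0$. Place it symmetrically about the origin. Then the set $Z$ is also symmetric and has $2r$ elements, so $\varphi$ is even. By \eqref{divide}, the non-zero element $F'\in\B_{N-r}$ satisfies $F'^\vee=-F'$. This contradicts the minimality of $N$.

For a partition $\mu$, consider $\epsilon_{\mu_1}(c)*\epsilon_{\mu_2}(c)*\cdots$. Evaluate it on a union of arithmetic progressions with step $c$, lengths $\rho_1\ge\rho_2\ge\cdots$ and generic starting points. A term assigns each variable to a factor. It is non-zero precisely when the number of the factor strictly decreases along every progression. Such terms correspond to matrices with entries $0,1$, row sums $\mu$ and column sums $\rho$. There is none unless $\rho\le\mu'$ in the dominance order, and there is exactly one if $\rho=\mu'$. Hence the products are linearly independent. They form a basis by Proposition \ref{prop:bound}.
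\end{proof}

\section{Generators and commutativity of $\B(\la)$}\label{sec:gen}

\subsection{Functions $J_N$}
Put $h=-\hbar$. For $y=(y_1,\dots,y_N)$ and $z=(z_1,\dots,z_N)$ define
\begin{align}\label{J}
J_N(y,z;\nu)=\operatorname{Sym}_z\Bigl(&\prod_{a}[z_a-y_a+\nu-(a-1)h]\\
&\times\prod_{a<b}[z_b-y_a][z_a-y_b+h]\frac{[z_a-z_b-h]}{[z_a-z_b]}\Bigr),\nonumber
\end{align}
where $\operatorname{Sym}_z$ is the sum over all permutations of $z$, and $J_0=1$. This is an elliptic weight function. Its relation to the SOS model and the properties below are known, see \cite{PRS}, \cite{R}; we prove what we need in our normalization. Its trigonometric analogues appear in the $\gl_1$ shuffle algebra in \cite{GZ}.

\begin{lem}\label{lem:J}
The function $J_N$ is entire, symmetric in $y$ and in $z$, and has type $\frac12\sum_{a,b}(z_a-y_b)^2+\nu\sum_a(z_a-y_a)$. For $y,z$ of length $N-1$,
\begin{align}
J_N((y,t),(z,t);\nu)&=[\nu]\prod_b[t-y_b+h][z_b-t+h]\cdot J_{N-1}(y,z;\nu-h),\label{R1}\\
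J_N((y,t),(z,t-h);\nu)&=[\nu-Nh]\prod_b[t-h-y_b][z_b-t]\cdot J_{N-1}(y,z;\nu).\label{R2}
\end{align}
Moreover, for $y,z$ of length $N$,
\begin{align}\label{J0}
J_N(y,z;0)=\prod_{j=1}^N\frac{[jh]}{[h]}\cdot\prod_{a,b}[z_a-y_b].
\end{align}
\end{lem}
\begin{proof}
Each term of \eqref{J} has the stated type, and the poles cancel by symmetry. If $y_1=t$ and one of the $z$'s equals $t$, only the terms with that variable in position $1$ survive. This gives \eqref{R1} with $t$ in the first slot of $y$. If $y_N=t$ and one of the $z$'s equals $t-h$, that variable must be in position $N$. This gives \eqref{R2}.

We prove the symmetry in $y$ by induction, for generic $\nu$. Let $N=2$, and let $D$ be the difference of $J_2$ and its image under $y_1\leftrightarrow y_2$. It has the same type as
\[
[y_1-y_2]\,[z_1+z_2-y_1-y_2+\nu]\,[z_1-z_2],
\]
and it vanishes at $y_1=y_2$. Considering $D$ as a function of $y_1$ and then of $z_1$, we find that it is a constant multiple of this product. As $D$ is symmetric in $z$, it is zero.

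Let $N\ge3$. As a function of $y_1$, $J_N$ has $N$ zeroes with sum $\sum_az_a+\nu$, so it is determined by its values at $y_1=z_1,\dots,z_N$. By \eqref{R1} and induction it is symmetric in $y_2,\dots,y_N$. In the same way \eqref{R2} shows that it is symmetric in $y_1,\dots,y_{N-1}$. Hence it is symmetric in $y$.

By \eqref{R1}, $J_N(y,z;0)$ is divisible by $\prod[z_a-y_b]$, which has the same type. The constant quotient is found from \eqref{R2}.
\end{proof}

\subsection{Elements $G_N(u)$}

\begin{dfn}
For $u\in\C$ put $\nu_i=\la_i+Nh_i/2-u$, and define
\begin{align}\label{G}
G_N(u)=\prod_{\sigma_i=\sigma_{i+1}=1}\ \prod_{a\ne b}[x_{i,a}-x_{i,b}-\hbar]
&\prod_{\sigma_i=1}[X_i-X_{i-1}+\nu_i]\\
&\times\prod_{\sigma_i=-1}J_N(x_{i-1},x_i;\nu_i),\nonumber
\end{align}
where $i$ runs over $1,\dots,\ell$. We set $G_{i,N}=G_N(\la_i+Nh_i/2)$.
\end{dfn}

For example, $G_1(u)=\prod_{i=1}^\ell[x_i-x_{i-1}+\nu_i]$ for every parity sequence.

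\begin{prop}\label{prop:GinB}
For all $u$ we have $G_N(u)\in\B_N(\la)$.
\end{prop}
\begin{proof}
We use the identity
\[
\tfrac12\sum_{a,b}(x_{i,b}-x_{i-1,a})^2=\tfrac12(X_i-X_{i-1})^2+V_{i-1}+V_i .
\]
The factor of \eqref{G} containing $\nu_i$ has the type of the $i$-th bracket in \eqref{Q}, minus $u(X_i-X_{i-1})$, and minus $V_{i-1}+V_i$ if $\sigma_i=1$. The terms with $u$ add up to a constant. A color with $\sigma_i=\sigma_{i+1}=1$ has lost $2V_i$, which is the type of its factor in the first product. A fermionic color has lost $V_i$, as \eqref{Q} requires. So $G_N(u)$ has type $Q_N$.

If $\sigma_i=-1$, then by \eqref{R1} the factor $J_N(x_{i-1},x_i;\nu_i)$ vanishes on the triples
\[
(i-1,x),\ (i,x),\ (i,x-h_i)\qquad\text{and}\qquad(i-1,x),\ (i,x),\ (i-1,x+h_i).
\]
Every wheel contains such a triple, except for (W1) and (W2) with $\sigma_i=\sigma_{i+1}=1$. On those the first product vanishes.
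\end{proof}

Write $N_{<i}=\sum_{v<i}N_v$ and $N_{>i}=\sum_{v>i}N_v$.

\begin{prop}\label{prop:piG}
We have $\pi(G_N(u))_{\mathbf N}=\pm\prod_{i=1}^\ell g_i$, where $g_i\in\B^{(i)}_{N_i}$ is the following function of $t^{(i)}$. If $\sigma_i=1$, then
\[
g_i=[\nu_i-N_i\kappa_i-N_{<i}h_i]\;\epsilon_{N_i}(\hbar).
\]
If $\sigma_i=-1$, then
\[
g_i=\prod_{j=0}^{N_{>i}-1}[\nu_i-jh_i]\prod_{j=0}^{N_{<i}-1}[\nu_i-(N-j)h_i]\cdot J_{N_i}\bigl(t^{(i)},t^{(i)}-\kappa_i;\nu_i-N_{>i}h_i\bigr).
\]
In particular $\pi(G_N(u))\in\mathcal R$.
\end{prop}
\begin{proof}
The inclusion $g_i\in\B^{(i)}_{N_i}$ is Proposition \ref{prop:GinB} for $\ell=1$. On the clusters we have $X_i-X_{i-1}=-N_i\kappa_i-N_{<i}h_i$, which gives the theta factor in $g_i$ for $\sigma_i=1$.

Let $\sigma_i=-1$. Remove from $J_N(x_{i-1},x_i;\nu_i)$ first the clusters of kind $v>i$, using \eqref{R1}, and then those of kind $v<i$, using \eqref{R2}. We are left with $g_i$, and with one factor for each pair of clusters which are not both of kind $i$. In the notation of Section \ref{sec:fusion}, \eqref{cluster} shows that in every case this factor is
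\[
-[d_{i-1}+h_i][d_i-h_i].
\]
A color $i$ with $\sigma_i=\sigma_{i+1}=1$ contributes $-[d_i+\hbar][d_i-\hbar]$ for each pair of clusters.

Fix a pair of clusters and collect the factors containing $d_i$. For bosonic $i$ we get $[d_i+h_{i+1}][d_i-h_i]$. For fermionic $i$ we get one of these two equal factors. So the total is $\pm P$, unless both clusters have a common kind $v$ with $\sigma_v=-1$, in which case it is $\pm\Gamma$. Divide by $\Gamma$. Only pairs of a common kind $v$ with $\sigma_v=1$ leave a factor, namely $\pm[d+\hbar][d-\hbar]$. These factors make up $\pm\epsilon_{N_v}(\hbar)$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $m+n\ge1$, and let $\sigma$ be any parity sequence.

(i) For generic parameters, $\pi$ is an isomorphism of graded algebras
\[
\B(\la)\longrightarrow\B^{(1)}\otimes\dots\otimes\B^{(m+n)}.
\]

(ii) For generic parameters, $\B(\la)$ is a commutative polynomial algebra, freely generated by $G_{i,N}$, $1\le i\le m+n$, $N\ge1$.

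(iii) For all $\hbar,\kappa,\la$ and all $u,u',M,N$,
\[
G_M(u)*G_N(u')=G_N(u')*G_M(u).
\]
\end{thm}
\begin{proof}
Put $\epsilon^{(v)}_N=\epsilon_N(\hbar)\in\B^{(v)}$ if $\sigma_v=1$, and $\epsilon_N^{(v)}=\epsilon_N(\kappa_v)\in\B^{(v)}$ if $\sigma_v=-1$. By Proposition \ref{prop:rankone}, $\mathcal R$ is the polynomial algebra in these elements.

We compute $\pi(G_{i,N})$ modulo products of elements of positive degree. Only the components with $N_v=N$ for some $v$ matter. Use Proposition \ref{prop:piG} with $\nu_i=0$. If $v>i$, then $g_i=0$. If $v=i$, then $g_i$ is a non-zero multiple of $\epsilon_N^{(i)}$; for $\sigma_i=-1$ this follows from \eqref{J0}. In this case each $g_j$ with $j\ne i$ is a product of numbers $[x]$ with $x\in\la_j-\la_i+\frac12\Z\hbar$, so it is non-zero. Thus
\[
\pi(G_{i,N})\equiv\sum_{v\le i}a_{i,v}\,\epsilon_N^{(v)},\qquad a_{i,i}\ne0 .
\]
It follows that the elements $\pi(G_{i,N})$ freely generate $\mathcal R$.

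Let $\B'\subset\B(\la)$ be the subalgebra generated by the $G_{i,N}$. By Proposition \ref{prop:fusion}, $\pi(\B')=\mathcal R$. By Proposition \ref{prop:bound},
\[
\dim\mathcal R_N\le\dim\B'_N\le\dim\B_N(\la)\le\dim\mathcal R_N .
\]
Hence $\B'=\B(\la)$ and $\pi$ is bijective onto $\mathcal R$. This proves (i) and (ii). Both sides of (iii) are holomorphic in the parameters, so (iii) follows from the generic case.
\end{proof}

\section{Integrals of motion}\label{sec:IM}

\subsection{The quantum toroidal algebra}
In this subsection $p$ is a formal variable. Let $\zeta_0$ be the value of $\zeta$ at $p=0$. Let $Sh_N$ be the space of symmetric trigonometric polynomials on configurations of size $N$ which vanish on wheels and have the same signs under $x\to x+1$ as functions of type $Q_N$. The product \eqref{product}, with $\zeta_0$ in place of $\zeta$, makes $Sh=\bigoplus Sh_N$ an algebra. By \eqref{J} and \eqref{G}, we have $G_N(u)\in Sh_N[[p]]$.

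Extend $Sh$ to an algebra $Sh^{\ge}$ by adjoining the commuting coefficients of series $\psi(\xi)=1+\sum_{r>0}\psi_{i,r}e(-rx)$, where $\xi=(i,x)$. The relations are
\[
\psi(\xi)\,R=\Bigl(R\prod_\eta g(\xi,\eta)\Bigr)\psi(\xi),\qquad
g(\xi,\eta)=\frac{\prod_{\xi\to\xi'}(1-e(\eta-\xi'))}{\prod_{\eta\to\eta'}(1-e(\eta'-\xi))}\,.
\]
Here $R\in Sh$, $\eta$ runs over the arguments of $R$, and $g$ is expanded in powers of $e(-x)$.

Let $m\ne n$ and $m+n\ge4$, and let $\E_{m|n}$ have generic parameters $q,d$. By \cite{N}, \cite{NT}, the subalgebra generated by the modes of the currents $E_i(z)$ is isomorphic to the trigonometric shuffle algebra defined by the wheel conditions (W1)--(W3). The parameters are related by $e(\hbar)=q^{-2}$ and $e(\kappa)=(qd)^{n-m}$. The part of degrees $(N,\dots,N)$ is $Sh$; the various sign conventions for the exchange relations give isomorphic algebras in these degrees. Sending $\psi$ to the Cartan currents $K_i^{-1}K_i^+$, with suitably rescaled arguments, we get a homomorphism $Sh^\ge\to\E_{m|n}$ for any central charge.

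For $F\in Sh_N[[p]]$ define
\begin{align}\label{Phi}
\Phi(F)=F\prod_{\xi\ne\eta}\rho(\xi,\eta)\cdot\prod_\xi\prod_{k\ge1}\psi(\xi-k\tau),\qquad
\rho(\xi,\eta)=\frac{(pe(\xi-\eta);p)}{\prod_{\xi\to\xi'}(pe(\xi'-\eta);p)}\,.
\end{align}
The modes of $\psi$ are placed on the right. Each coefficient in $p$ is a finite sum, so $\Phi(F)\in Sh^\ge[[p]]$. For $\gl_1$, compare \cite{FT} and \cite[Section 3.2]{FJM1}.

\begin{thm}\label{thm:toroidal}
The elements $\Phi(G_N(u))$, $N\ge1$, $u\in\C$, mutually commute. For $m\ne n$ and $m+n\ge4$ they give a commuting family in $\E_{m|n}[[p]]$.
\end{thm}
\begin{proof}
The product formula for $[x]$ gives
\[
\zeta(\xi,\eta)\,\rho(\xi,\eta)\,\rho(\eta,\xi)=\zeta_0(\xi,\eta)\prod_{k\ge1}g(\xi-k\tau,\eta).
\]
In $\Phi(F)\Phi(G)$, move the Cartan factors of $\Phi(F)$ to the right. This produces exactly the last product, so $\Phi(F)\Phi(G)=\Phi(F*G)$, where $*$ is the elliptic product \eqref{product}. Now expand Theorem \ref{thm:main}(iii) in $p$.
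\end{proof}

\subsection{Contour integrals}
From now on $\ell\ge2$ and $p$ is a number. Put
\[
\sq_+=e(\hbar),\qquad \sq_-=p/\sq_+,\qquad \sq_i=\sq_{\sigma_i}.
\]
Assume $|\sq_\pm|<1$. Assume also that $e(\kappa)=\alpha_1\cdots\alpha_\ell$ with $|\sq_i|<|\alpha_i|<1$, and put $\beta_i=\sq_i/\alpha_i$ and $\mu=\beta_1\cdots\beta_\ell$. These conditions define an open set of parameters. In the rest of the paper, ``generic'' means \eqref{generic} together with the exclusion of countably many further hypersurfaces.

Give the particle $(i,x)$, $1\le i\le\ell$, the multiplicative coordinate $z=\alpha_1\cdots\alpha_i\,e(x)$. We now write it as $(i,z)$, and replace \eqref{arrows} by
\begin{align}\label{arrows2}
(i-1,z)\xrightarrow{A}(i,\alpha_iz),\qquad(i,z)\xrightarrow{B}(i-1,\beta_iz),\qquad(i,z)\to(i,pz/\sq_i).
\end{align}
The only change is that the targets of $B$ arrows with $\sigma_i=-1$, and of loops with $\sigma_i=1$, are multiplied by $p$. Every arrow now decreases $|z|$. Factors containing a ratio of particles of different colors are omitted.

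Define $\tilde\zeta(I,J)$ as the product over $\xi\in I$, $\eta\in J$ of $\prod_{\xi\to\xi'}\theta(\xi'/\eta)\big/\theta(\xi/\eta)$. We have $\theta(e(x))=-e(x/2)[x]$ and $\theta(pe(x))=e(-x/2)[x]$. Applying this to \eqref{zeta}, we find for configurations of sizes $M,N$ that
\[
\tilde\zeta(I,J)=c^{MN}e\bigl(NT(I)+MT(J)\bigr)\,\zeta(I,J),\qquad T=\tfrac12\sum_i\sigma_i(1-\delta_i)X_i,
\]
where $c\ne0$ is a constant. Therefore the map
\[
F\mapsto\tilde F=c^{N(N-1)/2}\,e\bigl((N-1)T\bigr)\,F\qquad(F\in\B_N(\la))
\]
carries $*$ to the shuffle product defined by $\tilde\zeta$. By \eqref{type}, $\tilde F$ is a single-valued holomorphic function on $(\C^\times)^{\ell N}$, homogeneous of degree zero.

Put
\[
\Delta=\prod_{\xi\ne\eta}\frac{(\xi/\eta;p)}{\prod_{\xi\to\xi'}(\xi'/\eta;p)},\qquad
\phi(\xi,\eta)=(1-\eta/\xi)\,\frac{\prod_{\xi\to\xi'}(p\eta/\xi';p)}{\prod_{\eta\to\eta'}(\eta'/\xi;p)}\,.
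\]
On the graded Fock space $\mathcal F=\C[s_{i,-r}\mid 1\le i\le\ell,\ r>0]$, define the {\it screening currents}
\[
S(i,z)=\exp\Bigl(\sum_{r>0}s_{i,-r}z^r\Bigr)\exp\Bigl(\sum_{r>0}s_{i,r}z^{-r}\Bigr).
\]
The derivations $s_{i,r}$ are fixed by the rule $S(\xi)S(\eta)=\phi(\xi,\eta)\no{S(\xi)S(\eta)}$. For $F\in\B_N(\la)$ set
\begin{align}\label{I}
\mathbf I(F)=\frac1{(N!)^\ell}\oint\tilde F\,\Delta\ \no{\prod_\xi S(\xi)}\ \prod_{i,a}\frac{dz_{i,a}}{2\pi\sqrt{-1}\,z_{i,a}}\,,
\end{align}
where every variable runs over the unit circle. This operator preserves the grading. We put $\mathbf I_N(u)=\mathbf I(G_N(u))$, which makes sense for all parameters in our open set.

\begin{thm}\label{thm:contour}
The operators $\mathbf I_N(u)$, $N\ge1$, $u\in\C$, mutually commute. For generic parameters, $\mathbf I$ is an injective algebra homomorphism $\B(\la)\to\operatorname{End}\mathcal F$.
\end{thm}
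\begin{proof}
The series $\phi(\xi,\eta)$ converges uniformly on the unit torus, and
\[
\Delta(I)\,\Delta(J)\prod_{\xi\in I,\ \eta\in J}\phi(\xi,\eta)=\tilde\zeta(I,J)\,\Delta(I\cup J).
\]
Symmetrizing the integrand gives $\mathbf I(F)\mathbf I(G)=\mathbf I(F*G)$. Commutativity follows from Theorem \ref{thm:main}.

The matrix $r[s_{i,r},s_{j,-r}]$ tends to $-1$ when $\alpha_i=\beta_i\to0$, so it is generically non-degenerate for all $r$. In that case a normally ordered series in the $s_{i,\pm r}$ acts by zero only if all its coefficients vanish. So $\mathbf I(F)=0$ implies that $\tilde F\Delta$ is orthogonal to all symmetric Laurent polynomials. Hence $F=0$.
\end{proof}

\subsection{Duality}
Define vertex operators $\Lambda_k(w)$, $k\in\Z/\ell\Z$, without zero modes by
\begin{align}\label{Lambda}
\Lambda_{k+1}(pz/\beta_{k+1})=\no{\Lambda_k(pz)\,S(k,pz)\,S(k,z)^{-1}}\,.
\end{align}
In each mode this cyclic linear system has a unique solution, because $|\mu|<1$. Put
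\[
H=\sum_{k=1}^\ell\frac{\gamma_k}{1-p/\sq_k}\oint\Lambda_k(w)\frac{dw}{2\pi\sqrt{-1}\,w},\qquad
\gamma_k=\begin{cases}\sq_-\,e(\la_k)&(\sigma_k=1),\\ e(\la_k)&(\sigma_k=-1).\end{cases}
\]
We will see in Corollary \ref{cor:duality} that $H$ is the first local integral of motion of the deformed $\mathcal W$ superalgebra.

Let $Y_k(z,\eta)=\phi((k,pz),\eta)/\phi((k,z),\eta)$. For $\eta=(j,y)$ with $j\equiv k-1$, $k$, $k+1$, it equals, respectively,
\[
\frac{1-y/(\beta_kz)}{1-\alpha_ky/(pz)},\qquad
\frac{1-y/(pz)}{1-y/z}\cdot\frac{1-\sq_{k+1}y/(pz)}{1-y/(\sq_kz)},\qquad
\frac{1-y/(\alpha_{k+1}z)}{1-\beta_{k+1}y/(pz)}\,.
\]
For $\ell=2$ the first and last expressions are multiplied. Define
\[
f_k(w,(k,y))=\frac{1-py/(\sq_kw)}{1-y/w},\qquad f_k(w,(k-1,y))=\frac{1-\alpha_ky/w}{1-py/(\beta_kw)},
\]
and $f_k=1$ for the other colors. Comparing these formulas, we get
\begin{align}\label{fY}
f_{k+1}(pz/\beta_{k+1},\eta)=f_k(pz,\eta)\,Y_k(z,\eta).
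\end{align}
This is the recursion which \eqref{Lambda} imposes on contractions. By uniqueness,
\[
\Lambda_k(w)S(\eta)=f_k(w,\eta)\no{\Lambda_k(w)S(\eta)}.
\]
Next, $\phi(\eta,(k,pz))/\phi(\eta,(k,z))=Y_k(z,\eta)/Y_k(0,\eta)$. So the contraction in the opposite order is $f_k(w,\eta)/f_k(0,\eta)$, expanded in $w$. The product of the constants $f_k(0,\eta)$ over a configuration is $(p/\sq_k)^N(\sq_k/p)^N=1$.

\begin{thm}\label{thm:duality}
For all $N$ and $u$ we have $[H,\mathbf I_N(u)]=0$.
\end{thm}
\begin{proof}
By continuity we may assume that the parameters are generic, and that no product of consecutive $|\beta_i|$ equals $|p|$. Let $F\in\B_N(\la)$ and put
\[
\Omega_k=\frac{\gamma_k}{1-p/\sq_k}\,\tilde F\Delta\prod_\eta f_k(w,\eta)\ \no{\Lambda_k(w)\prod_\eta S(\eta)}\,.
\]
We work with a fixed matrix element, so the normally ordered product is a Laurent polynomial. All integrals use the normalized invariant measure on circles. The operator $(N!)^\ell[H,\mathbf I(F)]$ is the integral of $\sum_k\Omega_k$ over the unit torus and a large circle in $w$, minus the same integral with a small circle in $w$.

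\smallskip
{\it Step 1: a shift identity.} Let $\xi=(k,z)$ be one of the variables. We claim that
\begin{align}\label{shift}
(\tilde F\Delta)\big|_{z\to pz}=\frac{\gamma_{k+1}\sq_{k+1}}{\gamma_k\,p}\ \tilde F\Delta\prod_{\eta\ne\xi}Y_k(z,\eta).
\end{align}
Under this shift, $\Delta$ is multiplied by $\prod_{\eta\neq\xi}Y_k(z,\eta)$ and by the monomial
\[
\prod_{\eta\ne\xi}\frac{\prod_{\xi\to\xi'}(-\xi'/\eta)}{-\xi/\eta}\,.
\]
The multiplier of $\tilde F$ is read off from \eqref{type} and \eqref{Q}. Its product with this monomial is the constant
\[
e(\la_{k+1}-\la_k)\ e\bigl(N(h_{k+1}-h_k)/2\bigr)\ (\sq_k/p)^N\times
\begin{cases}(p/\sq_k)^{N-1}&(k\text{ bosonic}),\\ p^{(N-1)(1+\sigma_k)/2}&(k\text{ fermionic}).\end{cases}
\]
This is $e(\la_{k+1}-\la_k)$ times $\sq_k/p$ for bosonic $k$, times $1/p$ for $(\sigma_k,\sigma_{k+1})=(1,-1)$, and times $1$ for $(\sigma_k,\sigma_{k+1})=(-1,1)$. This proves \eqref{shift}.

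Combining \eqref{Lambda}, \eqref{fY} and \eqref{shift}, we obtain
\begin{align}\label{star}
\Bigl[\Bigl(1-\frac{pz}{\beta_{k+1}w}\Bigr)\Omega_{k+1}\Bigr]_{w=pz/\beta_{k+1}}
=-\Bigl[\Bigl(1-\frac zw\Bigr)\Omega_k\Bigr]_{w=z}\Big|_{z\to pz}\,.
\end{align}

\smallskip
{\it Step 2: residues along chains.} Choose distinct variables $\xi_j=(k+j,z_j)$, $0\le j<r$. Multiply $\Omega_k$ by
\[
(1-z_0/w)\prod_{j=1}^{r-1}(1-\beta_{k+j}z_j/z_{j-1}),
\]
and then set $z_0=w$ and $z_{j-1}=\beta_{k+j}z_j$. By genericity no other denominator vanishes identically on this locus. We get a function $\Psi$ of $w$ and of the remaining variables.

Put $R_{k,r}=|\beta_{k+1}\cdots\beta_{k+r-1}|$, so that $|w|=R_{k,r}$ means $|z_{r-1}|=1$. Suppose $R_{k,r}>|p|$. Integrate $\Psi$ over the unit circle in the remaining variables and over $|w|=R_{k,r}$, and sum over all choices of the $\xi_j$. Call the result $\mathsf A_{k,r}$. Define $\mathsf B_{k,r}$ in the same way with the circle $|w|=|p|$. If $R_{k,r}<|p|$, set both equal to zero. Step 3 shows that these integrands are regular.

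The poles of $\Omega_k$ in $w\neq0$ are the two families of poles of $f_k$. Taking the residues and using \eqref{star}, we find
\begin{align}\label{start}
(N!)^\ell\,[H,\mathbf I(F)]=\sum_k(\mathsf A_{k,1}-\mathsf B_{k,1}).
\end{align}

\smallskip
{\it Step 3: the poles of $\Psi$.} Let $|p|\le|w|\le R_{k,r}$, so that $|p|\le|z_j|\le1$ for all $j$. Let $\eta=(i,y)$ be a remaining variable, with $|y|=1$. The arrows \eqref{arrows2} decrease moduli. So the only denominators involving $\eta$ and $w$ which can vanish are those of $f_k$ and the factors $1-\eta'/\xi_j$ for arrows $\eta\to\eta'$. We go through them.

\begin{enumerate}
\item The denominator $1-y/w$ of $f_k$ cancels against the numerator $1-\eta/\xi_0$ of $\Delta$.
\item A $B$ arrow into $\xi_j$ with $j<r-1$ gives $1-\eta/\xi_{j+1}$, which also cancels against the numerator of $\Delta$.
\item The $A$ arrow into $\xi_0$ cancels against the numerator $1-\alpha_ky/w$ of $f_k$.
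\item If $k$ is bosonic, the loop into $\xi_0$ gives $1-py/(\sq_kw)$. If $k$ is fermionic, the $A$ arrow into $\xi_1$ gives the same factor, since $\sq_{k+1}=p/\sq_k$. In both cases it cancels against the numerator of $f_k$.
\item At the pole given by a loop into $\xi_j$ with $j\ge1$, the particles $\eta,\xi_j,\xi_{j-1}$ form a wheel modulo powers of $p$. The same holds for an $A$ arrow into $\xi_j$ with $j\ge1$ and $k+j-1$ bosonic. For an $A$ arrow into $\xi_j$ with $j\ge2$ and $k+j-1$ fermionic, the particles $\eta,\xi_j,\xi_{j-1},\xi_{j-2}$ form a wheel. These poles lie on distinct divisors by genericity, and $F$ vanishes on each of them.
\end{enumerate}
Two families of simple poles remain:
\[
1-\beta_{k+r}\,y/z_{r-1}=0\quad(i\equiv k+r),\qquad 1-py/(\beta_kw)=0\quad(i\equiv k-1).
\]

\smallskip
{\it Step 4: telescoping.} Shrink the circle $|w|=R_{k,r}$ to $|w|=|p|$. The first family of poles lies at $|w|=R_{k,r+1}$. It is crossed exactly when $R_{k,r+1}>|p|$, and its residues add up to $\mathsf A_{k,r+1}$.

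The second family lies at $|w|=|p/\beta_k|$. It is crossed exactly when $R_{k-1,r+1}>|p|$. Apply \eqref{star} with $k-1$ in place of $k$. This replaces $(k-1,y)$ by $(k-1,py)$. The factor $1-z_0/w$ becomes $1-\beta_kz_0/(py)$, so the new particle is attached at the beginning of the chain. Its modulus is $|p|$, and the residues add up to $-\mathsf B_{k-1,r+1}$. Therefore
\[
\mathsf A_{k,r}-\mathsf B_{k,r}=\mathsf A_{k,r+1}-\mathsf B_{k-1,r+1}.
\]
Hence $\sum_k(\mathsf A_{k,r}-\mathsf B_{k,r})$ does not depend on $r$. It vanishes for large $r$, so \eqref{start} is zero.
\end{proof}

\begin{cor}\label{cor:duality}
For generic parameters, $H$ has simple spectrum on each graded component of $\mathcal F$. The operators $\mathbf I_N(u)$ are diagonal in its eigenbasis, and they commute with all the local integrals of motion of type $\gl_{m|n}$ constructed in \cite{FJMV}.
\end{cor}
\begin{proof}
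Put $\hat\Lambda_k(w)=\Lambda_k\bigl(w/(\beta_1\cdots\beta_k)\bigr)$ for $1\le k\le\ell$. This does not change the constant terms. By \eqref{Lambda}, the creation modes of the $\hat\Lambda_k$ freely generate $\mathcal F$.

Write the contraction of $\hat\Lambda_k(w)\hat\Lambda_j(y)$ as $\exp\bigl(\sum_{r>0}C_{k,j}^{(r)}(y/w)^r/r\bigr)$. Here $C^{(r)}_{k,j}$ is obtained from $C_{k,j}=C^{(1)}_{k,j}$ by raising all parameters to the power $r$. Extend $\hat\Lambda_j$ to $j\in\Z$ by $\hat\Lambda_{j+\ell}(w)=\hat\Lambda_j(w/\mu)$, so that $C_{k,j+\ell}=C_{k,j}/\mu$. By \eqref{Lambda} and the formulas for $f_k$,
\[
C_{k,k}-C_{k,k-1}=(1-p^{-1})(p-\sq_k),\qquad C_{k,k+1}-C_{k,k}=(1-p^{-1})(1-p/\sq_k),
\]
and $C_{k,j+1}=C_{k,j}$ for $j\not\equiv k-1,k$. With $K=(1-\sq_+)(1-\sq_-)(1-p^{-1})$, this gives for $1\le j,k\le\ell$
\begin{align}\label{C}
C_{k,j}=\frac{\mu K}{1-\mu}+\begin{cases}0&(j<k),\\ -(1-p)(1-\sq_k/p)&(j=k),\\ K&(j>k).\end{cases}
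\end{align}
These are the contractions of the terms of the dressed current of \cite[Section 3]{FJMV}, with $(q_1,q_2,q_3)=(\sq_+,\sq_-,p^{-1})$ and the tensor factors listed in reverse order. That current acts on a tensor product of $m$ Fock modules of color $1$ and $n$ of color $2$. So $H$ is the first member of their commuting family of degree preserving operators.

In the monomial basis given by the creation modes of the $\hat\Lambda_k$, the matrix of $H$ is polynomial in the $C^{(r)}_{k,j}$ and in the coefficients $\gamma_k/(1-p/\sq_k)$. Set $\mu=0$ in this matrix. By \eqref{C}, the constant term of $\hat\Lambda_k$ either acts within the $k$-th set of modes, or moves degree to it from sets with $j>k$. So $H$ is block triangular.

The part acting within the $k$-th set is the Macdonald operator with parameters $(q,t)=(p,p/\sq_k)$. Its eigenvalues are $1+(t-1)\sum_i(q^{\varrho_i}-1)t^{-i}$, indexed by partitions $\varrho$, see \cite{FHHSY}. They are generically distinct. Since the $\gamma_k$ are independent parameters, the eigenvalues of $H$ at $\mu=0$ are generically distinct. Thus the discriminant of $H$ on each graded component is a non-zero rational function of the parameters.

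Degree preserving operators commuting with $H$ are therefore diagonal in its eigenbasis, and commute with each other. It remains to apply Theorem \ref{thm:duality}.
\end{proof}

\begin{thebibliography}{FHHSY}

\bibitem[BM1]{BM1} L. Bezerra and E. Mukhin, {\it Quantum toroidal algebra associated with $\gl_{m|n}$}, arXiv:1904.07297.

\bibitem[BM2]{BM2} L. Bezerra and E. Mukhin, {\it Braid actions on quantum toroidal superalgebras}, arXiv:1912.08729.

\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, and S. Yanagida, {\it A commutative algebra on degenerate $\C P^1$ and Macdonald polynomials}, J. Math. Phys. {\bf 50} (2009), 095215.

\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo, and E. Mukhin, {\it Integrals of motion from quantum toroidal algebras}, arXiv:1705.07984.

\bibitem[FJM2]{FJM2} B. Feigin, M. Jimbo, and E. Mukhin, {\it The $(\gl_m,\gl_n)$ duality in the quantum toroidal setting}, arXiv:1801.08433.

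\bibitem[FJM3]{FJM3} B. Feigin, M. Jimbo, and E. Mukhin, {\it Commutative subalgebra of a shuffle algebra associated with quantum toroidal $\gl_{m|n}$}, arXiv:2306.05223.

\bibitem[FJMV]{FJMV} B. Feigin, M. Jimbo, E. Mukhin, and I. Vilkoviskiy, {\it Deformations of $\mathcal W$ algebras via quantum toroidal algebras}, arXiv:2003.04234.

\bibitem[FKSW]{FKSW} B. Feigin, T. Kojima, J. Shiraishi, and H. Watanabe, {\it The integrals of motion for the deformed Virasoro algebra}, arXiv:0705.0427; {\it The integrals of motion for the deformed $W$-algebra $W_{q,t}(\widehat{sl}_N)$}, arXiv:0705.0627.

\bibitem[FO]{FO} B. Feigin and A. Odesskii, {\it A family of elliptic algebras}, Internat. Math. Res. Notices (1997), no. 11, 531--539.

\bibitem[FT]{FT} B. Feigin and A. Tsymbaliuk, {\it Bethe subalgebras of $U_q(\widehat{\gl}_n)$ via shuffle algebras}, arXiv:1504.01696.

\bibitem[GN]{GN} A. Garbali and A. Negu\c t, {\it Shuffle algebras, lattice paths and quantum toroidal $\gl_{n|m}$}, arXiv:2507.00538.

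\bibitem[GZ]{GZ} A. Garbali and P. Zinn-Justin, {\it Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.

\bibitem[JK1]{JK1} M. Jimbo and T. Kojima, {\it Non-local integrals of motion for deformed $W$-algebras of types $g=A_l,D_l,E_{6,7,8}$}, arXiv:2509.23588.

\bibitem[JK2]{JK2} M. Jimbo and T. Kojima, {\it Integrals of motion for the deformed $W$-algebra $W_{q,t}(D_l)$}, arXiv:2611.10580.

\bibitem[KS]{KS} T. Kojima and J. Shiraishi, {\it The integrals of motion for the deformed $W$-algebra $W_{q,t}(\widehat{gl}_N)$. II}, Comm. Math. Phys. {\bf 283} (2008), 795--851.

\bibitem[N]{N} A. Negu\c t, {\it Reduced quiver quantum toroidal algebras}, arXiv:2301.00703.

\bibitem[NT]{NT} A. Negu\c t and A. Tsymbaliuk, {\it Scary wheels (and super shrubs)}, arXiv:2609.00726.

\bibitem[PRS]{PRS} S. Pakuliak, V. Rubtsov, and A. Silantyev, {\it The SOS model partition function and the elliptic weight functions}, J. Phys. A {\bf 41} (2008), 295204.

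\bibitem[R]{R} H. Rosengren, {\it An Izergin--Korepin-type identity for the 8VSOS model, with applications to alternating sign matrices}, arXiv:0801.1229.

\end{thebibliography}

\end{document}
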